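\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qpf}[1]{\langle\!\langle #1]\!]}
\newcommand{\bif}[1]{\langle #1\rangle_b}
\newcommand{\bipf}[1]{\langle\!\langle #1\rangle\!\rangle_b}
\newcommand{\quat}[1]{[#1)}
\newcommand{\BrTwo}{\mathrm{Br}_2}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\cS}{\mathcal{S}}

\title[Four-dimensional forms and algebras of degree 8]
{Four-dimensional forms and an invariant of algebras of degree 8 and
exponent 2 in characteristic 2}
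\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $2$, Laghribi and Lorenz attached a cohomological invariant
to every algebra of exponent $2$ split by a triquadratic extension of
separability degree at least $4$. They showed that it vanishes exactly when
the algebra has a decomposition adapted to a given biquadratic subextension.
We give a short proof of this theorem. It rests on one family of
four-dimensional quadratic forms, which the Skolem--Noether theorem shows to be
a single orbit under a group of norms. We also prove their odd degree descent
theorem for quaternion algebras without the invariant, for separable as well as
mixed biquadratic extensions.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this note have characteristic $2$, and $F$ is the base field.
A central simple algebra of degree $8$ and exponent $2$ need not be a tensor
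product of quaternion algebras. The first examples are due to Amitsur, Rowen
and Tignol \cite{ART}, and Rowen \cite{Rowen} gave examples in characteristic
$2$.

Decomposability is closely tied to descent, that is, to the question whether an
algebra over an extension of $F$ comes from $F$. For biquaternion algebras over
a separable quadratic extension, descent is governed by an invariant of degree
$3$, found by Barry \cite{Barry} and carried over to characteristic $2$ by
Barry, Chapman and Laghribi \cite{BCL}. Sivatski \cite{Siv} defined a related
invariant, in characteristic different from $2$, for algebras split by a
triquadratic extension.

Laghribi and Lorenz established the counterpart of Sivatski's invariant in
characteristic $2$. Their main result \cite[Propositions 3.3 and 4.3]{LL} is
as follows. Let $K/F$ be any quadratic extension, and let $a,b\in F$ be such
that $L=K(\wp^{-1}(a),\wp^{-1}(b))$ has degree $8$ over $F$. Put
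$E=K(\wp^{-1}(a+b))$. If $[D]\in\BrTwo(F)$ is split by $L$, then
$[D_K]=\quat{a,x}+\quat{b,y}$ for some $x,y\in K^\ast$, and the class
\[
  \inv(D)=e^3\bigl(s_\ast(\qpf{x,a}\perp\qpf{y,b})\bigr)
  \in H_2^3(F)\big/\bigl(\dlog\norm_{E/F}(E^\ast)\wedge[D]\bigr)
\]
is independent of $x$ and $y$; here $s_\ast$ is a Scharlau transfer from $K$ to
$F$. Moreover, $\inv(D)=0$ if and only if $[D]=[Q]+\quat{a+b,v}+[Q']$ with
$v\in F^\ast$ and quaternion $F$-algebras $Q,Q'$ such that $K$ splits $Q'$.
This holds if and only if the division algebra underlying $D_E$ is defined
over $F$.

The proof in \cite{LL} compares the pairs $(x,y)$. It uses transfers on Brauer
groups and on Kato--Milne cohomology, their compatibility with $e^3$, the
cohomological kernels of biquadratic extensions, and a lemma on norm groups.
A decomposition of $D$ does not directly provide a pair $(x,y)$, so the
vanishing of $\inv(D)$ for decomposable $D$ takes a reduction step and four
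cases. Qu\'eguiner-Mathieu and Tignol \cite{QT} have since given a second
construction, through the discriminant Pfister forms of symplectic involutions
in degree $8$. Their comparison of these forms \cite[Theorem 1.2]{QT} uses a
structure theorem of Rowen and the injectivity of $\I_q^3/\I_q^4$ under
extension to function fields of Albert forms.

The purpose of this note is to prove the theorem without these tools. In place
of the pairs $(x,y)$ we consider the set $\cS$ of \emph{all} four-dimensional
forms over $K$ with Arf invariant $a+b$ and Clifford invariant $[D_K]$.
Section~\ref{sec:prelim} lists the classical results that we quote. In
Section~\ref{sec:construction} we place any two members of $\cS$ in the same
Clifford algebra and read off that they differ by a norm from $E$. It follows
that the elements $e^3(s_\ast(\psi))$, $\psi\in\cS$, fill exactly one coset,
which is $\inv(D)$. Both directions of the criterion then come at once in
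Section~\ref{sec:trivial}: the vanishing of $\inv(D)$ and the decomposability
of $D$ each say that a member of $\cS$ is defined over $F$.

Section~\ref{sec:descent} treats the odd degree descent theorem
\cite[Theorem 6.1]{LL}. Our proof uses no cohomology, and it includes the
separable biquadratic extensions left aside in \cite[Remark 6.2]{LL}. We do
not revisit the examples or the other applications in \cite{LL}.

Several ingredients are known. Lemmas~\ref{lem:transfer} and
\ref{lem:defined} and Corollary~\ref{cor:kernel} are standard facts on
quadratic extensions (compare \cite[\S34]{EKM}). We include their short proofs;
the inseparable case of Lemma~\ref{lem:defined} is argued as in
\cite[Lemma 3.2]{LL}. Lemma~\ref{lem:similar} is a version of Wadsworth's
similarity theorem \cite{Wad} (see also \cite[\S15.B]{KMRT}), which we prove
directly. Descending a form by applying the Hauptsatz to its transfer is the
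method of \cite{Barry,BCL,LL}.

\section{Preliminaries and Notation}\label{sec:prelim}

In this section $k$ is any field of characteristic $2$, and $\wp(r)=r^2+r$.
A form or an algebra over an extension of $k$ is \emph{defined over $k$} if it
is isomorphic to the scalar extension of one over $k$.

\subsection{Quadratic forms}

The facts recalled here are in \cite{EKM}. All quadratic forms are
nonsingular. They are orthogonal sums of forms $u[1,r]$, where $u\in k^\ast$,
$r\in k$ and $[1,r]=X^2+XY+rY^2$. The form $[1,r]$ depends only on $r$ modulo
$\wp(k)$. If $u[1,r]$ represents $v\neq0$, then $u[1,r]\cong v[1,r]$.

The Witt group $\W_q(k)$ is killed by $2$, and $[1,r]+[1,r']=[1,r+r']$ holds
in it. It is a module over the Witt ring $\W(k)$ of symmetric bilinear forms.
The fundamental ideal $\I(k)$ is additively generated by the forms
$\bipf{u}=\bif{1,u}$, and the determinant induces an isomorphism
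$\I(k)/\I^2(k)\cong k^\ast/k^{\ast2}$. We write
$\I_q^n(k)=\I^{n-1}(k)\W_q(k)$, $\bipf{u,v}=\bipf{u}\otimes\bipf{v}$ and
$\qpf{u,r}=\bipf{u}\otimes[1,r]$.

By the \emph{Arason--Pfister Hauptsatz}, a form in $\I_q^n(k)$ of dimension
less than $2^n$ is hyperbolic. By \emph{Springer's theorem}, a form that
becomes hyperbolic over an extension of odd degree is hyperbolic.

If $k'/k$ is finite and $s\colon k'\to k$ is a nonzero linear map, composition
with $s$ defines additive \emph{transfers} $s_\ast$ on bilinear and on
quadratic Witt groups. They satisfy \emph{Frobenius reciprocity}:
\[
  s_\ast(\beta_{k'}\otimes\varphi')=\beta\otimes s_\ast(\varphi'),\qquad
  s_\ast(\beta'\otimes\varphi_{k'})=s_\ast(\beta')\otimes\varphi,
\]
where $\beta,\beta'$ are bilinear and $\varphi,\varphi'$ are quadratic, the
primed forms being over $k'$ and the others over $k$.

\subsection{Central simple algebras}

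We write $\BrTwo(k)$, additively, for the $2$-torsion of the Brauer group. The
symbol $\quat{r,u}$ denotes both the quaternion algebra given by $i^2+i=r$,
$j^2=u$, $ji=(i+1)j$ and its Brauer class. It is additive in $r$ and
multiplicative in $u$. The classes split by a quadratic extension
$k(\wp^{-1}(r))$ are the $\quat{r,u}$ with $u\in k^\ast$, and those split by
$k(\sqrt u)$ are the $\quat{r,u}$ with $r\in k$; see \cite{GS}.

For $\varphi=u_1[1,r_1]\perp\dots\perp u_m[1,r_m]$, the Arf invariant and the
class of the Clifford algebra are
\begin{equation}\label{eq:invariants}
  \Delta(\varphi)=\sum r_i\in k/\wp(k),\qquad
  c(\varphi)=\sum\quat{r_i,u_i}\in\BrTwo(k).
\end{equation}
In particular $c(\lambda\varphi)=c(\varphi)+\quat{\Delta(\varphi),\lambda}$
for $\lambda\in k^\ast$. The kernel of $\Delta$ is $\I_q^2(k)$, and by Sah's
theorem \cite{Sah}, \cite[Theorem 16.3]{EKM}, the map $c$ induces an
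isomorphism $\I_q^2(k)/\I_q^3(k)\cong\BrTwo(k)$. Thus
\begin{equation}\label{eq:Sah}
  (\Delta,c)\colon\W_q(k)/\I_q^3(k)\xrightarrow{\ \sim\ }
  k/\wp(k)\times\BrTwo(k).
\end{equation}

\subsection{Differential forms}

Let $H_2^{n+1}(k)=\Omega_k^n/(\mathrm d\Omega_k^{n-1}+\wp(\Omega_k^n))$ be the
Kato--Milne cohomology groups, and put $\dlog u=\mathrm du/u$. We identify
$\BrTwo(k)$ with $H_2^2(k)$ by $\quat{r,u}\mapsto r\dlog u$. Kato's theorem
\cite{Kato} provides a homomorphism $e^3\colon\I_q^3(k)\to H_2^3(k)$ with
kernel $\I_q^4(k)$ such that
\begin{equation}\label{eq:Kato}
  e^3(\bipf{u}\otimes q)=\dlog u\wedge c(q)
  \qquad\text{for }u\in k^\ast,\ q\in\I_q^2(k).
\end{equation}
Nothing else about differential forms will be used.

\section{Construction of the Invariant}\label{sec:construction}

From now on $K=F(\delta)$ is a quadratic field extension, with
$\delta^2+\delta=d\in F$ in the separable case and $\delta^2=d\in F$ in the
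inseparable case. We define $s\colon K\to F$ by $s(u+v\delta)=v$ for
$u,v\in F$. We begin with the standard facts on $s_\ast$.

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item For $\lambda\in K^\ast$ we have
  $s_\ast(\bipf{\lambda})\equiv\bipf{\norm_{K/F}(\lambda)}\bmod\I^2(F)$.
\item For $n\geq2$ we have $s_\ast(\I_q^n(K))\subseteq\I_q^n(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both forms have even dimension. They have the same determinant, because
$\det s_\ast(\bif{\lambda})=\norm_{K/F}(\lambda)\det s_\ast(\bif{1})$.

(ii) The group $\I_q^2(K)$ is generated by the forms $\qpf{x,r}$. If $x$ or
$r$ lies in $F$, the transfer of $\qpf{x,r}$ lies in $\I_q^2(F)$ by Frobenius
reciprocity. Otherwise $r=u+vx$ with $u\in F$ and $v\in F^\ast$. Since
$[1,vx]$ represents $vx$, we have $x[1,vx]\cong v[1,vx]$. So
$\qpf{x,r}=\qpf{x,u}+\qpf{v,vx}$, which settles the case $n=2$.

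The general case follows by Frobenius reciprocity once we know that $\I^2(K)$
equals the ideal $J=\I(F)\I(K)$, for then $\I_q^n(K)=\I^{n-2}(F)\I_q^2(K)$.
We must show that $\bipf{x,y}\in J$ for $x,y\in K\setminus F$. As
$\bipf{fx}=\bipf{f}+f\bipf{x}$, we may multiply $x$ and $y$ by any elements of
$F^\ast$. We can thus arrange that $s(x)=s(y)$, and then that
$x+y\in\{0,1\}$. In both cases $\bipf{x,y}=0$.
\end{proof}

\begin{lemma}\label{lem:defined}
A quadratic form $\psi$ over $K$ is defined over $F$ if and only if
$s_\ast(\psi)$ is hyperbolic.
\end{lemma}

\begin{proof}
Since $s_\ast(\bif{1})=0$ in $\W(F)$, forms defined over $F$ have hyperbolic
transfer. For the converse we may assume that $\psi$ is anisotropic, on a space
$V$ of dimension $n>0$. By hypothesis there is an $F$-subspace $U\subseteq V$
of dimension $n$ with $\psi(U)\subseteq F$.

If $K/F$ is separable, then $\delta^2\notin F$, so $w,\delta w\in U$ forces
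$\psi(w)=0$ and $w=0$. Hence $V=U\oplus\delta U$ and $\psi\cong(\psi|_U)_K$.
If $K/F$ is inseparable, pick a value $u\in F^\ast$ of $\psi$ and write
$\psi\cong u[1,r]\perp\psi'$. Then $u[1,r]\cong u[1,r^2]$ is defined over $F$,
and induction on $n$ applies to $\psi'$.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $r\in F\setminus\wp(K)$. If $[A]\in\BrTwo(F)$ is split by
$K(\wp^{-1}(r))$, then $[A]+\quat{r,v}$ is split by $K$ for some
$v\in F^\ast$.
\end{corollary}

\begin{proof}
Write $[A_K]=\quat{r,\lambda}$ with $\lambda\in K^\ast$. By \eqref{eq:Sah},
the form $\lambda[1,r]$ is congruent modulo $\I_q^3(K)$ to a form defined over
$F$. Its transfer therefore lies in $\I_q^3(F)$, and is hyperbolic because it
has dimension $4$. So $\lambda[1,r]$ is defined over $F$ and represents some
$v\in F^\ast$. This gives $\quat{r,\lambda}=\quat{r,v}_K$.
\end{proof}

The next lemma drives the rest of the paper.

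\begin{lemma}\label{lem:similar}
Let $k'=k(\wp^{-1}(h))$ be a quadratic field extension of a field $k$. Let
$\psi,\psi'$ be four-dimensional forms over $k$ with
$\Delta(\psi)=\Delta(\psi')=h$ and $c(\psi)=c(\psi')$. Then
$\psi'\cong\norm_{k'/k}(\gamma)\psi$ for some nonzero $\gamma\in k'$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $\psi$, let $\mathfrak b$ be its polar form, and let
$C=C_0\oplus C_1$ be its Clifford algebra. Thus $v^2=\psi(v)$ and
$uv+vu=\mathfrak b(u,v)$ for $u,v\in V$. Take a symplectic basis
$(v_1,v_2),(v_3,v_4)$ and put $z=v_1v_2+v_3v_4$. Then $z^2+z\in k$ represents
$\Delta(\psi)$, and
\[
  vz=(z+1)v\qquad\text{for all }v\in V.
\]
After adding a scalar to $z$ we have $z^2+z=h$, and we identify $k'$ with
$k[z]$. The map $w\mapsto zw+wz$ is zero on $C_0$ and the identity on $C_1$.
Modulo $V$, the products $zv_i$ are the four basis monomials of degree $3$.
Therefore
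\begin{equation}\label{eq:odd}
  C_1=\{w\in C\mid zw+wz=w\}=V\oplus zV\cong k'\otimes_kV.
\end{equation}

Define $V'$ and $z'$ in the same way for $\psi'$. The two Clifford algebras
have the same degree and Brauer class, so they are isomorphic. By the
Skolem--Noether theorem we can identify them in such a way that $z'=z$. Then
$V'\subseteq C_1$ by \eqref{eq:odd}, and $\psi'(w)=w^2$ for $w\in V'$.

Let $w=u+zv\in V'$, with $u,v\in V$. The element
\[
  w^2=\psi(u)+h\psi(v)+uv+\mathfrak b(u,v)z
\]
lies in $k$. A nonzero vector of $V$ orthogonal to $u$ and $v$ commutes with
$uv$ but not with $z$. Hence $\mathfrak b(u,v)=0$ and $uv\in k$, so $u$ and
$v$ are linearly dependent. In other words, every element of $V'$ is a pure
tensor in $k'\otimes_kV$.

Fix a nonzero element $\gamma v_0\in V'$, with $\gamma\in k'$ and $v_0\in V$.
A sum of two nonzero pure tensors is pure only if their first or their second
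factors are proportional. So $V'\subseteq\gamma V\cup k'v_0$. No vector space
is the union of two proper subspaces, and $k'v_0$ has dimension $2$; hence
$V'=\gamma V$. Finally
$\psi'(\gamma v)=\gamma v\gamma v=\norm_{k'/k}(\gamma)\psi(v)$ for all
$v\in V$.
\end{proof}

Now let $a,b\in F$ be such that $L=K(\wp^{-1}(a),\wp^{-1}(b))$ has degree $8$
over $F$, and let $[D]\in\BrTwo(F)$ be split by $L$. Put
\[
  h=a+b,\qquad E=K(\wp^{-1}(h)),\qquad
  G=\{\dlog\norm_{E/F}(\gamma)\wedge[D]\mid\gamma\in E^\ast\},
\]
so that $G$ is a subgroup of $H_2^3(F)$. Let $\cS$ be the set of isometry
classes of forms $\psi$ over $K$ with
\[
  \dim\psi=4,\qquad\Delta(\psi)=h,\qquad c(\psi)=[D_K].
\]

\begin{proposition}\label{prop:inv}
There exist $x,y\in K^\ast$ with $[D_K]=\quat{a,x}+\quat{b,y}$. We have
$s_\ast(\psi)\in\I_q^3(F)$ for all $\psi\in\cS$, and the set
\[
  \inv(D):=\{e^3(s_\ast(\psi))\mid\psi\in\cS\}
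\]
is a full coset of $G$ in $H_2^3(F)$. For every choice of $x$ and $y$, it is
the coset of $e^3(s_\ast(\qpf{x,a}\perp\qpf{y,b}))$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:kernel}, applied to the extension $K(\wp^{-1}(b))/K$ with
$r=a$, provides $x$ and $y$. For any such pair, $x[1,a]\perp y[1,b]$ belongs
to $\cS$. This form differs from $\qpf{x,a}\perp\qpf{y,b}$ by a summand defined
over $F$, so the two have the same transfer in $\W_q(F)$. Thus $\cS$ is not
empty, and the last assertion follows from the second.

By \eqref{eq:Sah} there is $q\in\I_q^2(F)$ with $c(q)=[D]$, and every
$\psi\in\cS$ can be written in $\W_q(K)$ as
\[
  \psi=[1,h]_K+q_K+\rho\qquad\text{with }\rho\in\I_q^3(K).
\]
Hence $s_\ast(\psi)=s_\ast(\rho)\in\I_q^3(F)$. Fix $\psi\in\cS$, and let
$\lambda=\norm_{E/K}(\gamma)$ with $\gamma\in E^\ast$. Since $[1,h]_K$ is the
norm form of $E/K$, it represents $\lambda$, and so
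\begin{equation}\label{eq:scale}
  \lambda\psi+\psi=\bipf{\lambda}\otimes q_K+\bipf{\lambda}\otimes\rho.
\end{equation}
The right side lies in $\I_q^3(K)$, so $\lambda\psi\in\cS$. By
Lemma~\ref{lem:similar}, every member of $\cS$ arises in this way. We now apply
$s_\ast$ to \eqref{eq:scale}. Frobenius reciprocity and
Lemma~\ref{lem:transfer} give
\[
  s_\ast(\lambda\psi)+s_\ast(\psi)\equiv
  \bipf{\norm_{E/F}(\gamma)}\otimes q\mod\I_q^4(F).
\]
By \eqref{eq:Kato} this means
\[
  e^3(s_\ast(\lambda\psi))
  =e^3(s_\ast(\psi))+\dlog\norm_{E/F}(\gamma)\wedge[D].
\]
As $\gamma$ runs through $E^\ast$, the left side runs through $\inv(D)$ and
the right side runs through $e^3(s_\ast(\psi))+G$.
\end{proof}

So $\inv(D)\in H_2^3(F)/G$ is the invariant of \cite[Proposition 3.3]{LL}, and
that invariant is well defined.

\section{Vanishing of the Invariant}\label{sec:trivial}

We keep the notation of Proposition~\ref{prop:inv}. The equivalence of the
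first three conditions below is \cite[Proposition 4.3]{LL}. When $D$ has degree
$8$, the second one is a decomposition of the algebra itself.

\begin{theorem}\label{thm:main}
These four statements are equivalent.
\begin{enumerate}
\item $\inv(D)=0$ in $H_2^3(F)/G$.
\item $[D]=[Q]+\quat{a+b,v}+[Q']$, where $Q$ is a quaternion $F$-algebra,
  $v\in F^\ast$, and
  \[
    Q'=\begin{cases}
      \quat{d,u}\text{ for some }u\in F^\ast&\text{if $K/F$ is separable,}\\
      \quat{u,d}\text{ for some }u\in F&\text{if $K/F$ is inseparable.}
    \end{cases}
  \]
\item The division algebra underlying $D_E$ is defined over $F$.
\item Some member of $\cS$ is defined over $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (iv): By Proposition~\ref{prop:inv}, condition (i) holds
if and only if $e^3(s_\ast(\psi))=0$ for some $\psi\in\cS$. The form
$s_\ast(\psi)$ has dimension $8$, so by Kato's theorem and the Hauptsatz this
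equation says that it is hyperbolic. Now apply Lemma~\ref{lem:defined}.

(iv) $\Leftrightarrow$ (ii): The four-dimensional $K$-forms of Arf invariant
$h$ that are defined over $F$ are the forms
\[
  vf[1,r]\perp v[1,r+h]\qquad(r\in F,\ f,v\in F^\ast).
\]
By \eqref{eq:invariants}, such a form belongs to $\cS$ if and only if $K$
splits $[D]+\quat{r,f}+\quat{h,v}$. The classes split by $K$ are exactly the
classes $[Q']$ listed in (ii), so this is (ii) with $Q=\quat{r,f}$.

(ii) $\Leftrightarrow$ (iii): The quadratic extension $L/E$ splits $D_E$, so
$D_E$ has index at most $2$. Hence (iii) means that $E$ splits $[D]+[Q]$ for
some quaternion $F$-algebra $Q$, possibly split. This clearly follows from
(ii), and it implies (ii) by Corollary~\ref{cor:kernel} with $r=h$.
\end{proof}

\section{Descent Results}\label{sec:descent}

Descent along extensions of odd degree does not need the invariant. We first
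treat quadratic forms up to similarity. The argument combines Scharlau's
transfer for a simple extension (see \cite[\S20]{EKM}) with the interchange of
two transfers that is used for Albert forms in \cite[Proposition 6.5]{LL}.
There the computation leaves an error term in $\I_q^4(F)$. Adapting the
generator of the extension to the similarity factor removes this term, so that
the dimension plays no role.

\begin{proposition}\label{prop:odd}
Let $M/F$ be an extension of odd degree and $\psi$ a quadratic form over $K$.
If $\psi_{MK}$ is similar to a form defined over $M$, then $\psi$ is similar to
a form defined over $F$.
\end{proposition}

\begin{proof}
Extend $s$ to an $M$-linear map from $MK=M\otimes_FK$ to $M$. By hypothesis,
$s_\ast(\lambda\psi_{MK})$ is hyperbolic for some $\lambda\in(MK)^\ast$. By
Lemma~\ref{lem:defined}, it suffices to find $\mu\in K^\ast$ with
$s_\ast(\mu\psi)$ hyperbolic. After scaling by $M^\ast$, we have $\lambda=1$ or
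$\lambda=m+\delta$ with $m\in M$. In the first case Springer's theorem shows
that $\mu=1$ works. In the second case it allows us to replace $M$ by $F(m)$.

Let $n=[M:F]$. Define an $F$-linear map $t\colon M\to F$ by $t(m^i)=0$ for
$0\leq i<n-1$ and $t(m^{n-1})=1$, and extend it to a $K$-linear map
$MK\to K$. Then $s\circ t=t\circ s$ on $MK$, both maps being $t\otimes s$. The
bilinear form $t_\ast(\bif{m+\delta})$ over $K$ has dimension $n$, and it
vanishes identically on the span of the $m^i$ with $0\leq i<(n-1)/2$. It is
therefore Witt equivalent to $\bif{\mu}$ for some $\mu\in K^\ast$. Frobenius
reciprocity now gives, in $\W_q(F)$,
\[
  s_\ast(\mu\psi)=s_\ast t_\ast(\lambda\psi_{MK})
  =t_\ast s_\ast(\lambda\psi_{MK})=0.\qedhere
\]
\end{proof}

To pass to algebras we quote two more classical facts. An extension of odd
degree does not change the index of a class in $\BrTwo$
\cite[\S4.5]{GS}. By a theorem of Albert \cite[(2.22) and (3.1)]{KMRT}, a
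quaternion algebra over a separable quadratic extension $k'/k$ is defined over
$k$ if its corestriction to $k$ is split.

For inseparable $K/F$, the following is \cite[Theorem 6.1]{LL}. Here $h$ and
$D$ are no longer tied to a triquadratic extension.

\begin{theorem}\label{thm:descent}
Let $K/F$ be any quadratic extension, $h\in F\setminus\wp(K)$ and
$E=K(\wp^{-1}(h))$. Let $[D]\in\BrTwo(F)$, and let $M/F$ have odd degree. If
$[D_{ME}]=[Q_{ME}]$ for a quaternion $M$-algebra $Q$, then
$[D_E]=[\widetilde Q_E]$ for a quaternion $F$-algebra $\widetilde Q$.
\end{theorem}

\begin{proof}
The class $[D_E]$ has index at most $2$, since $[ME:E]$ is odd. Its
corestriction to $K$ is $2[D_K]=0$. By Albert's theorem,
$[D_E]=\quat{r,f}_E$ with $r\in K$ and $f\in K^\ast$. Write $Q=\quat{r',f'}$
and consider the forms
\[
  \psi=f[1,r]\perp[1,r+h]\ \text{ over }K,\qquad
  \tau=f'[1,r']\perp[1,r'+h]\ \text{ over }M.
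\]
Both have Arf invariant $h$. Over $MK$ their Clifford invariants differ by a
class split by $ME$, say $\quat{h,\lambda}$. Then
$c(\lambda\psi_{MK})=c(\tau_{MK})$, so $\psi_{MK}$ is similar to $\tau_{MK}$ by
Lemma~\ref{lem:similar}. Proposition~\ref{prop:odd} yields $\mu\in K^\ast$ such
that
\[
  \mu\psi\cong u_1[1,r_1]\perp u_2[1,r_2]
  \qquad\text{with }u_1,u_2\in F^\ast,\ r_1,r_2\in F.
\]
The Arf invariant of this form vanishes over $E$, so
$r_1\equiv r_2\bmod\wp(E)$ and
\[
  [D_E]=c(\psi_E)=c(\mu\psi_E)=\quat{r_1,u_1u_2}_E.\qedhere
\]
\end{proof}

\end{document}
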